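# Exact Energy and Stability of Semiclassical Strings in Electric and Magnetic Fields Deformed $AdS_5\times S^5$ Spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We first write the electric and magnetic Melvin deformations of $AdS_5\times S^5$ as S-duals of TsT transformations, and prove that no such deformation lowers the energy of any classical closed string. We then show that the known rotating strings at fixed Poincaré radius violate the radial equation of motion. We construct global type IIB backgrounds in which they are exact ten-dimensional solutions, and find the lowest energy at given spins. For circular strings with arbitrary spins and windings we obtain the energy and the characteristic frequencies at every field strength. For the three-spin string with two equal spins this gives a necessary and sufficient stability criterion, which corrects the earlier ones. Any nonzero magnetic field $B$ destabilizes this string at large spin, and its two-spin limit can be stable if and only if $|B|\le1$. The electric field reduces its stable range. We also determine which fast circular strings are stable at fixed $B$. Finally, we find three-spin pulsating strings and show that both fields raise their energy.

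## 1 Introduction

Strings with large angular momenta give access to non-BPS states in the AdS/CFT correspondence [1]. Frolov and Tseytlin found circular strings on $S^5$ with spins $(J_1,J,J)$ and computed their fluctuations [2,3]. The solutions were extended to arbitrary spins and windings in [4]. Similar strings exist in the Lunin–Maldacena background [5], including its version with complex deformation parameter, which involves S-duality [6].

Huang studied these strings in spacetimes deformed by a magnetic field $B$ or an electric field $E$ [7,8]. He fixed the Poincaré radius and worked in the remaining six dimensions. He computed the energy for $J_1=0$ (to order $B^2$ in the magnetic case) and at leading order in large spin, and found that it increases with the field. For stability he carried over the undeformed criteria. He concluded that both fields widen the stable range when $J_1=0$ and leave it unchanged at large spin. Reduced metrics of this kind were later used for spin chain limits, giant magnons and spikes [9]. We know of no derivation of the fluctuation spectrum at $B\neq0$.

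In this paper we treat these questions exactly in the field strength and in ten dimensions. We call a string *stable* if all its bosonic characteristic frequencies are real, as in [2,3]. The results are as follows.

1. The energy of every closed string is a non-decreasing function of the field. In the global backgrounds constructed below, the large-spin formulas of [8] are sharp lower bounds for all strings.
2. The strings of [8] do not solve the radial equation in the Poincaré backgrounds. They are exact solutions in the global ones.
3. The magnetic $(J_1,J,J)$ string with winding $n$ obeys the exact criterion (3.13). It is unstable whenever $J>(1+B^2)\sqrt{4n-1}/(4|B|)$. Stable strings with $J_1=0$ exist if and only if $|B|\le1$.
4. At fixed $B\ne0$ and large spin, a circular string with positive spins and windings $m_i$ is stable if $2|m_2-m_3|\sqrt{J_2J_3}<J_2+J_3$. It is unstable if the inequality is reversed.
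5. The electric $(J_1,J,J)$ string with $n=1$ is stable if and only if $J^2\le\frac94J_1^2+\frac9{64}(1-E^2)$.

Section II treats the backgrounds and the energy of a general string. Sections III and IV treat rotating strings in the magnetic and electric fields. Section V treats pulsating strings, and section VI concludes.

## 2 String Energy in Electric and Magnetic Fields Deformed $AdS_5\times S^5$

We set $\alpha'$ and the $AdS$ radius to one. Charges are averages $\langle\,\cdot\,\rangle=\int_0^{2\pi}\frac{d\sigma}{2\pi}(\,\cdot\,)$ of their densities. On the sphere we use
$$d\Omega_5^2=d\gamma^2+\cos^2\!\gamma\,d\varphi_1^2+\sin^2\!\gamma\,d\Omega_3^2,\qquad d\Omega_3^2=d\psi^2+\cos^2\!\psi\,d\varphi_2^2+\sin^2\!\psi\,d\varphi_3^2 ,$$
with the abbreviations
$$u=u_1=\cos^2\gamma,\quad s=1-u,\quad c_2=\cos^2\psi,\quad c_3=\sin^2\psi,\quad u_{2,3}=s\,c_{2,3}.$$
We write $k=\partial_{\varphi_1}$ and $p_i=p_{\varphi_i}$.

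### 2.1 Deformed Spacetimes

Let $\xi$ and $K$ be commuting Killing vectors of the undeformed metric $g$, with $\xi$ spacelike. Put
$$\beta=\xi\wedge K,\qquad \Delta=1+|\xi|^2|K|^2-(\xi\cdot K)^2 .$$
The TsT transformation [5] along $\xi$ and $K$ is given by eqs. (3.2)–(3.6) of [10]. Following it by S-duality gives a type IIB solution wherever $\Delta>0$, with
$$G(v,v)=\frac{|v|^2+|\beta\wedge v|^2}{\sqrt\Delta},\qquad G^{-1}(p,p)=\frac{|p|^2+|\iota_p\beta|^2}{\sqrt\Delta},\qquad e^{2\Phi}=\Delta,\qquad H_3\propto\iota_\beta F_5 . \tag{2.1}$$
Norms are taken with $g$, and $F_5$ is the undeformed five-form. The dilaton and the RR fields do not enter the classical bosonic string equations.

In Poincaré coordinates, $\beta=B\,\partial_{x_3}\wedge k$ and $\beta=E\,\partial_{x_3}\wedge\partial_t$ give the magnetic and electric metrics of [8]. They belong to the families of dipole and noncommutative backgrounds [11], up to S-duality. In the magnetic case $H_3=0$. In the electric case $H_3\neq 0$, but its legs are along $x_1$, $x_2$ and the radius, so it exerts no force on a string at fixed $x_i$.

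### 2.2 Increase of the String Energy

Replace $\beta$ by $\lambda\beta$, and assume $\Delta>0$ and $G^{tt}<0$ over the range of $\lambda$ considered. Describe the string at fixed $t$ by $X(\sigma)$ and its kinetic momentum $p$, with $p_t=-h$. In all the backgrounds used below, the NS-NS potential has no time or sphere components. Hence $\mathcal E=\langle h\rangle$ and $J_i=\langle p_i\rangle$.

The constraints are $p\cdot X'=0$, which involves neither $h$ nor $\lambda$, and
$$F(h,\lambda)\equiv F_0(h)+\lambda^2\left(|\iota_p\beta|^2+|\beta\wedge X'|^2\right)=0,\qquad F_0=|p|^2+|X'|^2. \tag{2.2}$$
The function $F$ is a concave quadratic in $h$, and the energy density $h(\lambda)$ is its larger root.

At $h=h(0)$ and $X'\ne0$, choose a $g$-orthonormal frame with $p=Ne_0$ and $X'=Ne_1$. With $a,b\ge2$,
$$|\iota_p\beta|^2=N^2\Big(\beta_{01}^2+\sum_a\beta_{0a}^2\Big),\qquad |\beta\wedge X'|^2=N^2\Big(\sum_{a<b}\beta_{ab}^2-\sum_a\beta_{0a}^2\Big).$$
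The sum is non-negative. The same holds if $X'=0$, because $\iota_p\beta$ is then orthogonal to the null vector $p$. Thus $F(h(0),\lambda)\ge0$, which gives $h(\lambda)\ge h(0)$ and so $F_0(h(\lambda))\le0$.

For $0<\lambda_1<\lambda_2$ it follows that
$$F(h(\lambda_1),\lambda_2)=\left(1-\lambda_2^2/\lambda_1^2\right)F_0(h(\lambda_1))\ge0 ,$$
and therefore
$$h(\lambda_2)\ge h(\lambda_1). \tag{2.3}$$
**At fixed position and spatial kinetic momentum, the energy density of every string is non-decreasing in the field.** The argument applies to every background (2.1), including those with both fields present.

### 2.3 Strings at Fixed Poincaré Radius

Let $y\in\mathbb R^6$ be transverse to the D3-branes, with $\rho=|y|$. For a string at rest at fixed $x_i$, (2.2) gives in the magnetic and electric cases
$$h^2=\rho^4\left(|p_y|^2+B^2p_1^2\right)+|y'|^2+B^2|k\wedge y'|^2,\qquad h^2=\frac{\rho^4|p_y|^2}{1-E^2\rho^4}+|y'|^2 . \tag{2.4}$$
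The norms here are Euclidean. The quantity $\mathcal D=\langle y\cdot p_y\rangle$ generates the scaling $y\to e^\ell y$, $p_y\to e^{-\ell}p_y$. Every term in (2.4) grows at least as fast as $e^{2\ell}$, so
$$\frac{d\mathcal D}{dt}=-\frac{d\mathcal E}{d\ell}\le-\mathcal E. \tag{2.5}$$
No such string is therefore stationary or periodic. Since $|y\cdot p_y|\le h/\rho$, we also get $1/\min_\sigma\rho\ge t-\mathcal D(0)/\mathcal E$, so the string falls toward the horizon. The strings of [8] solve the six-dimensional equations only.

### 2.4 Electric and Magnetic Field Deformed Global $AdS_5\times S^5$

We now give those six-dimensional models a consistent embedding. Slice $AdS_5$ by $AdS_3$, and write $AdS_3$ as a spacelike fibration over $AdS_2$ [12]:
$$g=f\left[-\cosh^2\!2\theta\,dt^2+d\theta^2+(dz+\sinh2\theta\,dt)^2\right]+dr^2+\sinh^2\!r\,d\chi^2+d\Omega_5^2,\qquad f=\cosh^2r . \tag{2.6}$$
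These coordinates are global, with $t,\theta,z\in\mathbb R$. Twists along such a fibre are known for $AdS_3\times S^3$ [13], and we borrow that idea. We take
$$\beta=B\,\partial_z\wedge k,\quad \Delta=1+B^2fu,\qquad\text{or}\qquad \beta=E\,\partial_z\wedge\partial_t,\quad\Delta=1-E^2f^2\cosh^2\!2\theta, \tag{2.7}$$
with $E^2<1$.

The magnetic background is smooth everywhere. It keeps the $SL(2,\mathbb R)$ that commutes with $\partial_z$, and $\partial_t$ is the compact generator of that group. The electric background is smooth in the region $\Delta>0$, to which we restrict. Its three-form is proportional to $f^{3/2}\cosh2\theta\,\sinh r\,d\theta\wedge dr\wedge d\chi$.

The map $(\theta,z,\chi)\to(-\theta,-z,\chi+\pi)$ preserves $g$ and reverses $\beta$, so it preserves $G$. Its fixed set $\Sigma=\{\theta=z=r=0\}$ is therefore totally geodesic. The three-form has only normal legs and exerts no force on $\Sigma$. The induced metrics are
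$$ds_6^2=\sqrt{1+B^2u}\left[-dt^2+d\gamma^2+\frac{u\,d\varphi_1^2}{1+B^2u}+s\,d\Omega_3^2\right], \tag{2.8}$$
$$ds_6^2=-\frac{dt^2}{\sqrt{1-E^2}}+\sqrt{1-E^2}\,d\Omega_5^2 . \tag{2.9}$$
These are exactly eqs. (3.8) and (2.13) of [8]. **Every string solution in (2.8) or (2.9) is thus a ten-dimensional solution in (2.7).**

For a general string, solving (2.2) gives $h=-p_z\sinh2\theta+\sqrt Q\,\cosh2\theta$. In the two cases,
$$Q=\Delta p_z^2+f\left[|p_S|^2+|X_S'|^2+B^2f\left(p_1^2+|k\wedge X_S'|^2\right)\right]+\dots,$$
$$Q=p_z^2+f\left[|p_S|^2/\Delta+|X_S'|^2\right]+\dots$$
Here $S$ denotes the sphere components. The dots are squares of the other $AdS$ momenta and $\sigma$-derivatives, with positive coefficients. Since $f\ge1$,
$$h\ge\sqrt{Q-p_z^2}\ge h_\Sigma, \tag{2.10}$$
where $h_\Sigma$ is the density on $\Sigma$ with the same sphere data:
$$h_\Sigma^2=|p_S|^2+|X_S'|^2+B^2\left(p_1^2+|k\wedge X_S'|^2\right),\qquad h_\Sigma^2=\frac{|p_S|^2}{1-E^2}+|X_S'|^2 . \tag{2.11}$$
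This has two consequences.

1. *Lowest energy.* By Cauchy–Schwarz, $|p_S|^2\ge\sum p_i^2/u_i\ge(\sum|p_i|)^2$. Put $L=\sum|J_i|$ and apply Minkowski's inequality to the $\sigma$ integral. Every closed string then obeys
$$\mathcal E\ge\sqrt{L^2+B^2J_1^2}\qquad\text{or}\qquad\mathcal E\ge\frac{L}{\sqrt{1-E^2}} . \tag{2.12}$$
Point-like strings on $\Sigma$ with $u_i=|J_i|/L$ attain equality. The right-hand sides are the large-spin energies (3.23) and (2.30) of [8].

2. *Normal fluctuations.* The density $h$ is even in the variables normal to $\Sigma$, and the NS-NS field enters only at cubic order. The four normal modes therefore decouple, and by (2.10) their quadratic Hamiltonian is non-negative. For a circular string its coefficients are constant. An exponentially growing eigenmode would have zero conserved energy, so it would lie in the kernel of the Hamiltonian and be static. Hence the normal frequencies are real, and stability is decided on $\Sigma$.

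## 3 Rotating String in Magnetic Field Deformed $AdS_5\times S^5$

### 3.1 Rotating String Solution

On $\Sigma$ put
$$\Delta=1+B^2u,\qquad A=\sqrt\Delta,\qquad a=\frac{B^2}{2\Delta},\qquad\epsilon=as .$$
We will use
$$\partial_uA=aA,\qquad\partial_ua=-2a^2,\qquad1-2au=1/\Delta,\qquad2u\epsilon<s. \tag{3.1}$$
With $\varphi_0=t$, the metric (2.8) is $A\,d\gamma^2+As\,d\psi^2+\sum_{I=0}^3G_I\,d\varphi_I^2$, where $G_0=-A$, $G_1=u/A$ and $G_{2,3}=Au_{2,3}$.

In conformal gauge take $\gamma,\psi$ constant, $0<u<1$, and
$$\varphi_I=w_I\tau+m_I\sigma,\qquad(w_0,m_0)=(\kappa,0),\qquad m_i\in\mathbb Z .$$
Define $\eta=w_1/\Delta$ and $\mu=m_2^2u_2+m_3^2u_3$. The charges are
$$\mathcal E=A\kappa,\qquad J_1=Au\eta,\qquad J_{2,3}=Au_{2,3}w_{2,3}.$$
The Virasoro constraints are
$$\kappa^2=\frac u\Delta(w_1^2+m_1^2)+\sum_{i=2,3}u_i(w_i^2+m_i^2),\qquad\sum_im_iJ_i=0. \tag{3.2}$$
The equations for $\gamma$ and $\psi$ say that $V=\sum_IG_I(w_I^2-m_I^2)$ is stationary. Using (3.2), they become
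$$w_2^2-m_2^2=w_3^2-m_3^2=\eta^2-m_1^2/\Delta-2a\mu\equiv\Lambda. \tag{3.3}$$

In terms of the charges, the first constraint reads $\mathcal E^2=W$, where
$$W=\sum_{i=1}^3\left(\frac{J_i^2}{u_i}+m_i^2u_i\right)+B^2\left(J_1^2+u\mu\right). \tag{3.4}$$
Equation (3.3) says that $W$ is stationary on the simplex $\sum u_i=1$. If all $J_i\neq0$, then $W$ diverges at the boundary and so has an interior minimum. A solution therefore exists for every $B$ and all such spins and windings with $\sum m_iJ_i=0$. Along any smooth branch at fixed spins,
$$\frac{d\mathcal E^2}{d(B^2)}=J_1^2+u\mu\ge0. \tag{3.5}$$

After an $SO(4)$ rotation, the string of [8] is the case $m_1=0$, $m_2=-m_3=n\ge1$, $\psi=\pi/4$. It has $w_1=\nu$, $w_2=w_3=w>0$ and $J_2=J_3=J$, with
$$w^2=\eta^2+n^2(1-2\epsilon),\qquad\kappa^2=u\Delta\eta^2+s(w^2+n^2),\qquad J=\tfrac12Asw. \tag{3.6}$$

### 3.2 Characteristic Frequencies

Consider perturbations proportional to $e^{i(\omega\tau+q\sigma)}$ with $q\in\mathbb Z$. Put $P=\omega^2-q^2$ and $v_I=w_I\omega-m_Iq$. With $x^j=(\gamma,\psi)$, the linearized equations are
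$$G_IP\,\delta\varphi_I=iv_I\,\partial_jG_I\,\delta x^j,\qquad\left(PG_{jl}+\tfrac12\partial_j\partial_lV\right)\delta x^l+i\sum_Iv_I\,\partial_jG_I\,\delta\varphi_I=0 .$$
Their determinant is a constant times $P^2\det M$, where $M$ is the matrix
$$P^2G_{jl}+\tfrac12P\,\partial_j\partial_lV-\sum_Iv_I^2\,\partial_jG_I\,\partial_lG_I/G_I$$
in an orthonormal frame.

Residual conformal transformations have $P=0$. A mode with $P\ne0$ satisfies the linearized Virasoro constraints automatically, since the stress tensor components are chiral. Hence a non-real root of $\det M$ is a physical instability, and there are no others.

By (3.3), $V$ does not depend on $\psi$. From (3.1)–(3.3),
$$\frac{\partial_u^2V}{A}=2a^2\kappa^2+\frac{(w_1^2-m_1^2)(4a^2u-3a)}\Delta-a(1+2\epsilon)\Lambda=2a\Big[3a\mu-2\eta^2+\frac{m_1^2(2-au)}\Delta\Big].$$
Using $\partial_\gamma=-2\sqrt{us}\,\partial_u$, we obtain
$$\begin{aligned}
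M_{11}&=P^2+4u\epsilon\Big[3a\mu-2\eta^2+\frac{m_1^2(2-au)}\Delta\Big]P+4usa^2\kappa^2\omega^2\\
&\qquad-\frac{4s(1-au)^2}\Delta v_1^2-4u(1-\epsilon)^2\left(c_2v_2^2+c_3v_3^2\right),\\
M_{22}&=P^2-4\left(c_3v_2^2+c_2v_3^2\right),\\
M_{12}&=4(1-\epsilon)\sqrt{uc_2c_3}\,\left(v_2^2-v_3^2\right).
\end{aligned}\tag{3.7}$$
This gives the spectrum on $\Sigma$ of the circular strings of section 3.1 at every $B$.

For the string (3.6), put $\Omega=\omega^2$. Collecting the coefficients of $\omega^2$ and $q^2$ gives
$$M_{11}=(\Omega-q^2)^2-4(C\Omega+Uq^2),\qquad M_{22}=(\Omega-q^2)^2-4(w^2\Omega+n^2q^2), \tag{3.8}$$
$$C=\eta^2+un^2(1-4\epsilon),\qquad U=u(n^2-2\epsilon w^2). \tag{3.9}$$
The characteristic polynomial is the quartic
$$D(\Omega)=M_{11}M_{22}-64u(1-\epsilon)^2w^2n^2q^2\,\Omega. \tag{3.10}$$
At $B=0$ this is eq. (2.27) of [3]. The terms containing $\epsilon$ are lost if $1+B^2\cos^2\gamma$ is treated as a constant, as was done in [7,8]. They include a term of order $B^2w^2$, which is large for fast strings.

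### 3.3 Stability of the String with Two Equal Spins

For $q=0$ the roots are $0,0,4w^2,4C$, so this mode is stable if and only if $C\ge0$.

For $q\neq0$ we evaluate $D$ at two points:
$$D(0)=q^4(q^2-4n^2)(q^2-4U),\qquad D(q^2)=16q^4S, \tag{3.11}$$
$$S=(w^2+n^2)(C+U)-4u(1-\epsilon)^2w^2n^2=\eta^2\left[(1-2u\epsilon)w^2+(1-2u)n^2\right]. \tag{3.12}$$
The last bracket is positive. Indeed, (3.1) gives $1-2u\epsilon>u$, which settles the case $u\le\frac12$. For $u>\frac12$ we have in addition $w^2\ge n^2(1-2\epsilon)>n^2(2u-1)/u$.

Thus $S\ge0$, with equality only if $\eta=0$, in which case $\epsilon<\frac12$. By (3.12), $C+U>0$ always. Both $M_{11}$ and $M_{22}$ are therefore negative at $\Omega=q^2$, and each has one real root on either side of $q^2$. Call the roots of $M_{11}$ $\Omega_-<q^2<\Omega_+$. If $\epsilon\ne1$, then $D(\Omega_+)<0$.

*Modes with $|q|\ge2n$ are stable.* Since $U<n^2$, we have $\Omega_->0$ and $D(0)\ge0$. For $\epsilon\ne1$, the values of $D$ at $0,\Omega_-,q^2,\Omega_+,\infty$ are respectively $\ge0$, $<0$, $\ge0$, $<0$, $>0$. This gives four non-negative roots, counted with multiplicity. For $\epsilon=1$ the roots are those of $M_{11}$ and $M_{22}$, and they are non-negative too.

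*Modes with $0<|q|<2n$.* If $q^2>4U$, then $D(0)<0$ and there is a negative root. In every case, either $D$ has two distinct real roots, because $D(\Omega_+)<0$, or $\epsilon=1$ and all its roots are real. So all four roots are real exactly when the discriminant is non-negative. By Descartes' rule they are then non-negative exactly when the coefficients alternate in sign.

Write $D=\Omega^4-e_1\Omega^3+e_2\Omega^2-e_3\Omega+e_4$. We have shown that **the string (3.6) is stable if and only if**
$$C\ge0,\qquad4U\ge(2n-1)^2,\qquad\operatorname{disc}D\ge0\ \text{ and }\ e_1,e_2,e_3\ge0\ \text{ for }q=1,\dots,2n-1. \tag{3.13}$$

Since $\epsilon w^2=2B^2J^2/(\Delta^2s)$, the second condition implies $16B^2J^2\le\Delta^2s(4n-1)$. Whatever the value of $J_1$, stability thus requires
$$J\le\frac{(1+B^2)\sqrt{4n-1}}{4|B|}. \tag{3.14}$$

We now solve (3.13) in three cases. The first two contain the regimes considered in [8].

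**1. $\nu=0$, $B\neq0$.** Here $J_1=0$. The mode $q=n$ obeys the same equation for every $n$ after rescaling, so we set $n=q=1$. Then $w^2=1-2\epsilon$ and $U=u(1-2\epsilon+4\epsilon^2)$. The condition $C\ge0$ means $\epsilon\le\frac14$, which we assume. With $x=1-\Omega$ we find $D=xT(x)$, where
$$T=x^3+4k_2x^2-8k_1x+64k_0, \tag{3.15}$$
$$k_2=1-2\epsilon+u(1-4\epsilon),\qquad k_1=1-\epsilon-u(1-2\epsilon)(1-7\epsilon),\qquad k_0=u\epsilon(1-\epsilon).$$
All three $k_j$ are positive, so $T$ has exactly one negative root. The mode is stable exactly when the other two lie in $(0,1]$. Note that $T(1)=3(4U-1)$.

Suppose first that $|B|>1$. Since $B^2=2\epsilon/(s-2u\epsilon)$, this means $u>u_*=(1-2\epsilon)/(1+2\epsilon)$. The cubic is affine in $u$, with
$$\partial_uT=4(1-4\epsilon)x^2+8(1-2\epsilon)(1-7\epsilon)x+64\epsilon(1-\epsilon).$$
This is positive on $[0,1]$, because the last two terms sum to $64\epsilon(1-\epsilon)$ at $x=0$ and to $8(1-\epsilon+6\epsilon^2)$ at $x=1$. At $u=u_*$,
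$$T=x(x-4\epsilon)^2+\frac{8}{1+2\epsilon}\left[(1-2\epsilon+4\epsilon^2)x^2-4\epsilon(3-8\epsilon+8\epsilon^2)x+8\epsilon(1-\epsilon)(1-2\epsilon)\right].$$
The discriminant of the bracket is
$$-16\epsilon(1-4\epsilon)\left(2-11\epsilon+28\epsilon^2-32\epsilon^3+16\epsilon^4\right).$$
For $\epsilon\le\frac14$ the last factor is at least $2-11\epsilon+20\epsilon^2>0$, so the bracket is non-negative. Hence $T>0$ on $[0,1]$ for $u>u_*$, and the string is unstable for every $n$.

Now take $n=1$ and follow the curve $4U=1$ for $0<\epsilon\le\frac14$. On it,
$$T(1)=0,\qquad T'(1)=4u(1-4\epsilon)(7-12\epsilon+8\epsilon^2)\ge0 .$$
As $T(0)>0$, two roots lie in $(0,1]$ and the string is stable. Along the curve $B^2$ runs continuously from $0$ to $1$, which it reaches at $\epsilon=\frac14$, $u=\frac13$. For $|B|<1$, a small increase of $u$ at fixed $B$ raises $U$ and gives an open interval of stable strings.

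We conclude that **stable strings with $J_1=0$ exist if and only if $|B|\le1$.**

The stable range at small $B$ and $n=1$ can also be found. The condition $4U\ge1$ gives $s\le\frac34-\frac3{16}B^2+O(B^4)$. Uniformly in this range, and up to factors $1+O(B^2)$, we have $k_2=1+u$, $k_1=s$ and $k_0=\frac12B^2us$.

- A positive root of $T$ requires $k_1^2>16k_2k_0$. This forces $s>16B^2+O(B^4)$.
- At $x_*=k_1/k_2<1$ we have $T(x_*)=64k_0-\frac{4k_1^2}{k_2}\big(1-\frac{k_1}{4k_2^2}\big)$. Since $1-\frac{s}{4(1+u)^2}\ge u$, this is negative once $s>16B^2+O(B^4)$. Together with $T(1)\ge0$, that gives two roots in $(0,1]$.

Using $J=\frac s2\sqrt{1+B^2(1-2s)}$, the stable range is
$$8B^2+O(B^4)\le J\le\tfrac38-\tfrac3{16}B^2+O(B^4). \tag{3.16}$$
The undeformed range $0<J\le\frac38$ shrinks at both ends, whereas eq. (3.21) of [8] has it growing. The new instability at small $J$ has a simple origin: a short string sits near $\gamma=0$, where $-G_{tt}$ has a maximum.

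**2. $n=1$, $w^2\ge2$.** This includes $\nu\gg n$. We show that the necessary condition $4U\ge1$ is also sufficient. It gives $u\ge\frac14$ and $\epsilon<\frac14$, and hence $C=w^2-s+2\epsilon(1-2u)>0$. Only the mode $q=1$ remains.

Put $\zeta=\sqrt{w^2-1}$ and $\omega_0=w-\zeta\in(0,1)$. At $\omega=\omega_0$ we have $P=-2\zeta\omega_0$, $M_{22}=-8w\omega_0$ and $M_{11}=4\omega_0^2(\zeta^2-C)-4U$. Substituting in (3.10),
$$D(\omega_0^2)=-64\,\epsilon\,w\,\omega_0^2\left\{u\left[w^2\zeta+w(w^2-2+\epsilon)\right]+(2u-1)\omega_0\right\}. \tag{3.17}$$
The first term in the braces is at least $\frac12$, and the second exceeds $-\frac12$. Thus $D(0)\ge0$, $D(\omega_0^2)\le0$ and $D(1)>0$. This gives two roots in $[0,1)$, and $D(\Omega_+)<0$ gives two above $1$. So **the string is stable if and only if**
$$16B^2J^2u\le(1+B^2u)^2(1-u)(4u-1). \tag{3.18}$$
In the limit $L=J_1+2J\to\infty$ with $BL$ and $J/J_1$ fixed, $u\to J_1/L$ and (3.18) becomes
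$$8B^2JJ_1L\le3J_1-2J .$$
The undeformed condition $J\le\frac32J_1$ is recovered only when $|B|L\ll1$.

**3. $n=1$, $B=0$.** We need this case for the electric field. Here $U=u$ and $C>0$. For $\nu\neq0$ we have $w>1$, and (3.17) vanishes, so the argument of case 2 applies. The case $\nu=0$ follows by continuity of the roots. For every $\nu$, the string is therefore stable if and only if $u\ge\frac14$. The limits $\nu=0$ and $\nu\to\infty$ of this statement are due to [2,3].

### 3.4 Stability of Fast Strings with Arbitrary Spins

Fix $B\ne0$, the windings, and the ratios of the spins, with all $J_i>0$. Let $L\to\infty$ and put $w=w_2$. By (3.3), $\eta$ and $w_3$ equal $w+O(1/w)$. Hence $w\to\infty$ and $u_i\to J_i/L$. Define
$$\bar m=c_3m_2+c_2m_3,\qquad\delta^2=c_2c_3(m_2-m_3)^2\ \longrightarrow\ \frac{(m_2-m_3)^2J_2J_3}{(J_2+J_3)^2}.$$
With all windings zero, $M_{11}$ is given by (3.8) at $n=0$. Restoring the windings in (3.7) gives
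$$\begin{aligned}
M_{11}&=P^2-4w^2\omega^2+8u\epsilon w^2q^2+O(w)\,\omega q+O(1)\,\omega^2+O(1)\,q^2,\\
M_{22}&=P^2-4(w\omega-\bar mq)^2-4\delta^2q^2+O(1)\,\omega^2+O(1/w)\,\omega q,\\
M_{12}&=O(w)\,\omega q+O(1)\,\omega^2+O(1)\,q^2 .
\end{aligned}\tag{3.19}$$
The error coefficients do not depend on $\omega$ or $q$.

**1. $\lim4\delta^2<1$.** For large $w$, the following hold for all $q\neq0$ at once.

- $M$ is positive definite as $\omega\to\pm\infty$.
- $M$ is negative definite at $\omega=\pm q$. Its diagonal entries there are $-4(1-2u\epsilon)w^2q^2$ and $-4w^2q^2$ at leading order, while $M_{12}=O(w)q^2$.
- $M$ is positive definite at $\omega=\bar mq/w$. There $M_{11}\ge4u\epsilon w^2q^2$, $M_{22}=q^4-4\delta^2q^2+O(w^{-2})q^4$ and $M_{12}=O(1)q^2$.

Both eigenvalues of $M$ change sign in each of four intervals, so all eight roots of $\det M$ are real. For $q=0$ the nonzero roots satisfy $\omega^2=4w^2+O(1)$ and are real as well, because $M/\omega^2$ is $\omega^2$ minus a real symmetric matrix. The string is stable.

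**2. $\lim4\delta^2>1$.** Put $q=1$ and $\omega=H/w$. Locally uniformly in complex $H$,
$$w^{-2}\det M\to8u\epsilon\left[1-4\delta^2-4(H-\bar m)^2\right].$$
The limit has non-real zeros. By Hurwitz's theorem so does $\det M$ for large $w$, and the string is unstable.

Thus **at any fixed $B\ne0$, a sufficiently fast circular string is stable if**
$$2|m_2-m_3|\sqrt{J_2J_3}<J_2+J_3, \tag{3.20}$$
**and unstable if the strict reverse inequality holds.** The condition involves neither $B$ nor $J_1$.

Stability also holds for the two-spin string with $J_3=0$, which lies at $\psi=0$. The same sign changes give four real roots of $M_{11}$. The two modes that move the string off $\psi=0$ have $\omega^2=q^2+w_2^2-m_2^2>0$.

At $B=0$ this string is unstable at large spin if $m_1m_2<0$ (cf. [4]). Indeed, at $q=1$ and $\omega=H/w$,
$$M_{11}\to1-4s(H-m_1)^2-4u(H-m_2)^2,$$
whose maximum over real $H$ is $1+4m_1m_2<0$. The magnetic field therefore stabilizes fast two-spin strings that wind the twisted angle, while it destabilizes the fast strings (3.6).

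## 4 Rotating String in Electric Field Deformed $AdS_5\times S^5$

With $\tilde t=t/\sqrt{1-E^2}$, the metric (2.9) is $\sqrt{1-E^2}\,(-d\tilde t^{\,2}+d\Omega_5^2)$. Its solutions and world-sheet frequencies are those of the undeformed model. If $\mathcal E_0(J_i)$ is the energy of an undeformed family, then
$$\mathcal E(J_i;E)=\mathcal E_0(j_i),\qquad j_i=\frac{J_i}{\sqrt{1-E^2}} . \tag{4.1}$$
In particular, all circular strings are described by (3.4), (3.7) and (3.13), with $B=0$ and $J_i$ replaced by $j_i$.

For the $(J_1,J,J)$ string with $n=1$, equation (3.6) reads
$$\frac{4j^2}{(1-u)^2}-\frac{j_1^2}{u^2}=1 .$$
The left side increases with $u$. The stability condition $u\ge\frac14$ of section 3.3 therefore holds exactly when the left side is at most $1$ at $u=\frac14$. So **the string is stable if and only if**
$$J^2\le\tfrac94J_1^2+\tfrac9{64}\left(1-E^2\right). \tag{4.2}$$

At large spin this is the condition $J\le\frac32J_1$ of [8]. At $J_1=0$ it gives $J\le\frac38\sqrt{1-E^2}$, so the electric field reduces the stable range. Equation (2.29) of [8] has the inverse factor. There the undeformed bound $\kappa^2\le\frac32$ was applied to $dt/d\tau$, whereas it applies to $d\tilde t/d\tau$.

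## 5 Pulsating Strings in Electric and Magnetic Fields Deformed $AdS_5\times S^5$

We now let the radii depend on time, using the pulsating ansatz of [4,14].

### 5.1 Pulsating String Solution in Magnetic Field Deformed $S^5$

Take $\gamma$ and $\psi$ independent of $\sigma$, and $\varphi_i=\phi_i(t)+m_i\sigma$ with $\sum m_iJ_i=0$. By (2.11),
$$\mathcal E^2=p_\gamma^2+p_\psi^2/s+W,$$
with $W$ given by (3.4). The pulsating string of [8] has $J_1=m_2=m_3=0$. This is the case in which the $B^2$ term of $W$ vanishes identically, which explains why no field dependence was found there.

For $m_1=0$, $m_2=-m_3=n$ and $J_2=J_3=J$, we may consistently set $\psi=\pi/4$. Then $d\gamma/dt=p_\gamma/\mathcal E$ gives
$$\frac{\mathcal E^2}{4}\Big(\frac{du}{dt}\Big)^2=\left(\mathcal E^2-B^2J_1^2\right)us-J_1^2s-4J^2u-n^2us^2\left(1+B^2u\right). \tag{5.1}$$
The right side is a quartic in $u$, so $u(t)$ is an elliptic function for every $B$.

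The oscillation number is $N=\frac1{2\pi}\oint\sqrt{\mathcal E^2-W}\,d\gamma$. Differentiating at fixed $N$, $J_1$ and $J$, away from a separatrix, gives
$$\frac{\partial\mathcal E^2}{\partial(B^2)}=J_1^2+n^2\,\overline{us}>0, \tag{5.2}$$
where the bar is the average over one period.

### 5.2 Pulsating String Solution in Electric Field Deformed $S^5$

For the same ansatz, (2.11) gives
$$(1-E^2)(\mathcal E^2-n^2s)=p_\gamma^2+\frac{J_1^2}u+\frac{4J^2}s .$$
The motion is the undeformed one, with $N$, $J_1$ and $J$ divided by $\sqrt{1-E^2}$. At fixed values of these charges,
$$\frac{\partial\mathcal E^2}{\partial(E^2)}=\frac{\mathcal E^2-n^2\,\bar s}{1-E^2}>0. \tag{5.3}$$

## 6 Conclusion

The energy increase found in [8] for particular strings holds for all classical strings, at every field strength, in every background (2.1). The rotating strings of [8] become ten-dimensional solutions when the twist is taken along the spacelike fibre of an $AdS_3$ slice. In those backgrounds the lowest energy at given spins is (2.12).

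The exact spectrum (3.7) changes the conclusions on stability. Both fields narrow the stable range of the singly wound two-spin string, and a magnetic field with $|B|>1$ removes it. Any nonzero magnetic field destabilizes the $(J_1,J,J)$ string at large spin. Fast circular strings with arbitrary spins are governed by (3.20).

Our analysis is classical and bosonic, and stability has been meant in the linear sense. We have not decided the case of equality in (3.20), computed the one-loop energy, or identified the field theory duals of (2.7). In the magnetic background $\mathcal E$ is a weight of the unbroken $SL(2,\mathbb R)$. The stable fast strings of section 3.4 are therefore natural candidates for a comparison with scaling dimensions.
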